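\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[left=3cm,right=3cm,top=2.45cm,bottom=2.45cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lop}{{\mathcal L}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Co}{{\mathcal C}}

\title[Ground states for nonlocal operators without scaling]{The Berestycki--Lions theorem \\ for nonlocal operators without scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35R09; 35A15; 45G10; 37K60}
\keywords{Nonlocal scalar field equations, L\'evy operators, minimax theorems, Schwarz symmetrization, critical droplets, lattice solitary waves}

\begin{document}

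\begin{abstract}
By a symmetric minimax principle, we prove that the conditions of Berestycki and Lions yield a positive, radially decreasing solution of $\Lop u=g(u)$ in $\R^N$, $N\geq 2$, for every isotropic unimodal L\'evy operator $\Lop$, convolution operators included. A one-dimensional version gives solitary waves of every supersonic speed in the Lennard-Jones chain.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Introduction}
The aim of this paper is to find ground states, that is, positive solutions vanishing at infinity, of the equation
\begin{equation}\label{P}\tag{$P$}
\Lop u:=-a\Delta u+{\rm p.v.}\int_{\R^N}\big(u(\cdot)-u(y)\big)K(\cdot-y)\,dy=g(u)\qquad\text{in $\R^N$},
\end{equation}
where $a\geq0$ and $K$ is an arbitrary radially nonincreasing L\'evy kernel. Up to the sign, these operators are the generators of the isotropic unimodal L\'evy processes (cf.~\cite{Wa}).

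For $\Lop=-\Delta$, a ground state exists under conditions which are essentially necessary: $g$ has negative slope at $0$, its growth is subcritical, and its primitive is positive somewhere. This is the theorem of Berestycki and Lions~\cite{BL} for $N\geq3$ and of Berestycki, Gallou\"et and Kavian~\cite{BGK} for $N=2$. It has been carried over to $(-\Delta)^s$ in~\cite{CW,BKS} and to $(1-\Delta)^s$ in~\cite{Ik}; see~\cite{AGN} for recent work on mixed operators. These proofs depend on the way the energy changes under dilations. Either a Lagrange multiplier is scaled away, or Palais--Smale sequences are bounded through the Pohozaev identity, as in~\cite{Je,HIT}. If $\psi$ is the symbol of $\Lop$, that identity controls $\int\xi\cdot\nabla\psi\,|\hat u|^2$, and the weight $\xi\cdot\nabla\psi$ changes sign already when $K$ is the indicator function of a ball. For general weakly singular kernels, maximizers of constrained problems were obtained in~\cite{JW}; there the multiplier remains in the equation.

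The basic example without scaling is the convolution model
\begin{equation}\label{conv}
K*u-u+g(u)=0,\qquad \int_{\R^N}K=1,
\end{equation}
with a bistable $g$ (cf.~\cite{BFRW}). Its ground states are the critical droplets which govern nucleation. Here there is a second difficulty: the energy space is $L^2(\R^N)$, so that not even radial functions have any local compactness. Ground states of~\eqref{conv} were constructed for $N=1$ in~\cite{CR} and, for the Kac model in a small field, in~\cite{DOP}. In higher dimensions, discontinuous stationary states exist when the coupling is weak (cf.~\cite{BC}). To our knowledge, existence for $N\geq2$ under the sole condition $\int_0^1g>0$ has remained open, and so has the Berestycki--Lions theorem for general $\Lop$. Theorem~\ref{main} settles both questions.

Our starting point is the idea behind the symmetric minimax principles of Van Schaftingen~\cite{VS} and Squassina~\cite{Sq}. One rearranges the competing paths, and a localized minimax theorem then gives a Palais--Smale sequence which is almost symmetric. In~\cite[Remark 3.10]{Sq} this is proposed as a substitute for concentration compactness. We use it for compactness, through Helly's theorem, and also for boundedness. The new point is that the indefinite Pohozaev form is {\em positive on radially nonincreasing functions}, for every kernel in our class (cf.~Lemma~\ref{dil}). Dilating a symmetric, almost optimal path by a factor $1+\eps$ therefore bounds that form at the top of the path (cf.~Theorem~\ref{symm}). This last step is modelled on Struwe's monotonicity trick~\cite{St}, a symmetric version of which is in~\cite{Sq2}, but no value of a parameter has to be discarded.

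For $N=1$ the result applies to Fermi--Pasta--Ulam chains. Solitary waves for superquadratic potentials were found in~\cite{FW} (see~\cite{He} for unimodal ones), with a speed which is a Lagrange multiplier. In~\cite{SW} the speed is prescribed, for potentials which are defined everywhere and satisfy a condition of Ambrosetti--Rabinowitz type. For the Lennard-Jones potential the waves are understood near the sound speed~\cite{FP} and at high energy~\cite{FM}, but we know of no proof that all the speeds in between occur. This is shown in Corollary~\ref{fpu}.

\subsection{The main concrete results}

\subsubsection{Assumptions on $\Lop$}
Throughout the paper $a\geq0$ and $K(z)=k(|z|)$, where
\begin{equation}\label{K}
\text{$k\geq0$ is nonincreasing},\qquad 0<\int_{\R^N}\min\{1,|z|^2\}K(z)\,dz<\infty .
\end{equation}
We put $\kappa=\int K\in(0,\infty]$ if $a=0$, and $\kappa=\infty$ if $a>0$. The symbol
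$$
\psi(\xi)=a|\xi|^2+\int_{\R^N}(1-\cos\xi\cdot z)K(z)\,dz
$$
is continuous and positive for $\xi\neq0$. By the Riemann--Lebesgue lemma, it tends to $\kappa$ as $|\xi|\to\infty$. Let
$$
\E(u)=a\int|\nabla u|^2+\frac12\iint(u(x)-u(y))^2K(x-y)\,dx\,dy=\int\psi\,|\hat u|^2,
$$
and let $\E(\cdot,\cdot)$ be the associated bilinear form. We work in the Hilbert space $X$ of those $u\in L^2(\R^N)$ for which $\|u\|^2=\E(u)+\|u\|_2^2$ is finite. A solution of~\eqref{P} is a function $u\in X$ with $\E(u,\varphi)=\int g(u)\varphi$ for all $\varphi\in X$.

We fix any $s\in[0,1]$ such that one of the following holds:
$$
s=0;\qquad 0<s<1\ \text{ and }\ \liminf_{r\to0}r^{N+2s}k(r)>0;\qquad s=1\ \text{ and }\ a>0.
$$
We set $q=2N/(N-2s)$ if $N>2s$, and otherwise we let $q>2$ be arbitrary. Thus $X\subset H^s\subset L^q$. The choice $s=0$, $q=2$ is always allowed, and it is the only one if $\kappa<\infty$.

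\subsubsection{Assumptions on $g$}
Let $g:[0,\infty)\to\R$ be continuous and $G(t)=\int_0^tg$. We assume that
\begin{gather}
-\infty<\liminf_{t\to0^+}\frac{g(t)}{t}\leq\limsup_{t\to0^+}\frac{g(t)}{t}<0,\label{g1}\\
G(t)>0\quad\text{for some $t>0$}.\label{g2}
\end{gather}

\subsubsection{Joint assumptions on $\Lop$ and $g$}
We require
\begin{equation}\label{g3}
\limsup_{t\to\infty}\frac{g(t)}{t^{q-1}}\leq0 .
\end{equation}
Two further conditions are assumed only where we say so:
\begin{gather}
G(t)<\kappa t^2/2\quad\text{for every $t>0$},\label{mp}\\
\text{$g$ is locally Lipschitz and, if $\kappa<\infty$, $\kappa t-g(t)$ is nondecreasing}.\label{reg}
\end{gather}

\begin{remark}\rm
Conditions \eqref{g1}--\eqref{g3} are those of~\cite{BL}. If $g\leq0$ for large $t$, then \eqref{g3} holds for every kernel. Condition~\eqref{mp} is void if $\kappa=\infty$. It gives the mountain pass geometry, and when it fails a discontinuous solution is easy to find (cf.~Lemma~\ref{pinned}).
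\end{remark}

\subsubsection{Statements}
The principal result is the following.

\begin{theorem}\label{main}
Let $N\geq2$ and assume \eqref{K}--\eqref{g3}. Then \eqref{P} has a positive, radially symmetric and nonincreasing solution $u\in X$. If \eqref{mp} holds, there is such a solution at the mountain pass level~\eqref{level}.
\end{theorem}

On the line we add the condition of~\cite[Theorem 5]{BL}, which for $-u''=g(u)$ is necessary.

\begin{theorem}\label{line}
Let $N=1$ and assume \eqref{K}--\eqref{g3} and \eqref{reg}. If the first positive zero $\zeta_0$ of $G$ satisfies $g(\zeta_0)>0$, the conclusions of Theorem~\ref{main} hold.
\end{theorem}

Under~\eqref{reg}, condition~\eqref{g2} cannot be dropped for any $\Lop$.

\begin{proposition}\label{nec}
Assume \eqref{K}, \eqref{reg} and $g(0)=0$. Let $u\geq0$ be a bounded, radially nonincreasing solution of~\eqref{P} with $\beta=\|u\|_\infty>0$. Then $G(\beta)\geq0$ and $g(\beta)>0$. In particular \eqref{g2} holds.
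\end{proposition}

\begin{corollary}\label{bist}
Let $K\geq0$ be radially nonincreasing with $\int K=1$. Let $g\in C^1([0,1])$ satisfy $g(0)=g(1)=0$, $g'(0)<0$, $g<0$ in $(0,\theta)$ and $g>0$ in $(\theta,1)$. If $N\geq2$ and $\int_0^1g>0$, then \eqref{conv} has a radially nonincreasing solution $u\in L^2(\R^N)$ with $0<u\leq1$. If $g'\leq1$, then for every $N\geq1$ such a solution exists if and only if $\int_0^1g>0$.
\end{corollary}

This covers the mean field equation $M=\tanh((K*M+b)/T)$ of the Kac model, with $T<1$. Suppose that $b>0$ and that there are three constant solutions, the smallest being $M_-$. Then $u=M-M_-$ solves~\eqref{conv} with $g(u)=M+b-T\,{\rm artanh}\,M$, which is of the above type after a rescaling of $u$. So there is a critical droplet in every dimension and in the whole metastable range.

\begin{corollary}\label{fpu}
Let $0<\ell\leq\infty$ and let $\Phi\in C^2([0,\ell))$ satisfy $\Phi(0)=\Phi'(0)=0$, $\Phi''>0$, $r\Phi'(r)>2\Phi(r)$ for $r>0$, and $\Phi(r)\to\infty$ as $r\to\ell$. Whenever
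$$
\Phi''(0)<\sigma^2<\lim_{r\to\ell}2\Phi(r)/r^2,
$$
there is an even solution $r\in C^2\cap L^2(\R)$, with values in $(0,\ell)$ and nonincreasing in $|x|$, of
$$
\sigma^2r''(x)=\Phi'(r(x+1))-2\Phi'(r(x))+\Phi'(r(x-1)).
$$
\end{corollary}

This is the equation for the strain in a wave of speed $\sigma$. The Lennard-Jones potential in compression, $\Phi(r)=((1-r)^{-6}-1)^2$ with $\ell=1$, satisfies the hypotheses because $\sqrt\Phi$ is strictly convex, and every $\sigma^2>\Phi''(0)$ is allowed.

For the operators treated in~\cite{CW,BKS,Ik}, Theorem~\ref{main} only recovers known facts. We do not claim that our solutions have least energy, and we do not consider the case of zero mass or nonlinearities of exponential growth.

\section{Tools from symmetrization theory}

\subsection{Schwarz symmetrization}
We denote by $u^*$ the Schwarz symmetrization of $|u|$, and by $\Co$ the convex cone of all $u\in X$ with $u=u^*$. For $w\in\Co$ we write $w(r)$ for the radial profile and $r_w(t)$ for the radius of the ball $\{w>t\}$. The functions $u^*$ and $|u|$ are equimeasurable, and
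\begin{equation}\label{rearr}
\E(u^*)\leq\E(u),\qquad \|u^*-v^*\|_\tau\leq\|u-v\|_\tau\quad(1\leq\tau<\infty).
\end{equation}
The first inequality follows from the P\'olya--Szeg\H{o} inequality and from the Riesz inequality for the integrable kernels $\min\{K,j\}$, as $j\to\infty$. We refer to~\cite[Chapters 3 and 7]{LL} for these facts.

\subsection{Dilations of decreasing functions}
For $w\in\Co$ and $d\geq0$ let $\omega_w(d)=\frac12\|w(\cdot+de_1)-w\|_2^2$. Since $w=\int_0^\infty1_{\{w>t\}}dt$, we have
\begin{equation}\label{cake}
\omega_w(d)=\|w\|_2^2-\int_0^\infty\!\!\int_0^\infty\big|B_{r_w(t)}\cap(B_{r_w(t')}+de_1)\big|\,dt\,dt'.
\end{equation}
The overlap of two balls decreases with the distance between their centers. Hence the continuous function $\omega_w$ is nondecreasing, and we can define
$$
D(w)=a\|\nabla w\|_2^2+\int_0^\infty k(r)r^N\,d\omega_w(r)\in[0,\infty].
$$
With $\Lambda(r)=\int_{|z|>r}K$, Fubini's theorem gives
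\begin{equation}\label{stiel}
\E(w)=a\|\nabla w\|_2^2+\int_0^\infty\Lambda(r)\,d\omega_w(r).
\end{equation}

\begin{lemma}\label{dil}
There is $c_N>0$ such that, if $v\in\Co$, $1<R\leq2$ and $w=v(\cdot/R)$, then
$$
\E(w)+c_N(R-1)D(w)\leq R^N\E(v).
$$
\end{lemma}
\begin{proof}
We have $\omega_w(r)=R^N\omega_v(r/R)$, so that
$$
R^N\E(v)=R^2a\|\nabla w\|_2^2+\int_0^\infty\Lambda(r/R)\,d\omega_w(r).
$$
Since $k$ is nonincreasing, $\Lambda(r/R)\geq\Lambda(r)+(1-R^{-N})|B_1|k(r)r^N$. It remains to note that $d\omega_w\geq0$ and $1-R^{-N}\geq(R-1)/2$.
\end{proof}

Fix $\rho>0$ so small that $k(4\rho)>0$ and, if $0<s<1$, that $r^{N+2s}k(r)$ is bounded away from zero on $(0,\rho)$. For $0<s<1$ let $\E_0$ be the form with $a=0$ and kernel $|z|^{-N-2s}1_{B_\rho}$. For $s=1$ let $\E_0(u)=\|\nabla u\|_2^2$. In both cases $\E_0(u)+\|u\|_2^2$ is equivalent to $\|u\|_{H^s}^2$.

\begin{lemma}\label{control}
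There is $C>0$ such that, for every $w\in\Co$,
\begin{equation}\label{osc}
r^{N-1}\big(w(r)-w(r+\rho)\big)^2\leq CD(w)\qquad\text{for all $r\geq10\rho$}.
\end{equation}
If $s>0$, we also have $\E_0(w)\leq CD(w)$.
\end{lemma}
\begin{proof}
Let $r_1,r_2\in[r,r+\rho]$ and $d\in[2\rho,4\rho]$. The spheres $\partial B_{r_1}$ and $\partial B_{r_2}+de_1$ meet in the hyperplane
$$
x_1=\frac d2+\frac{r_1^2-r_2^2}{2d},\qquad |x_1|\leq2\rho+\frac{r+\rho}2\leq\frac34r,
$$
where they bound an $(N-1)$-dimensional ball of radius at least $r/2$. The measure of this ball is $-\frac{\partial}{\partial d}|B_{r_1}\cap(B_{r_2}+de_1)|$; for $N=1$ this derivative equals $1$. Keeping in~\eqref{cake} only the levels $t,t'\in(w(r+\rho),w(r))$, we find
$$
r^{N-1}\big(w(r)-w(r+\rho)\big)^2\leq C\big(\omega_w(4\rho)-\omega_w(2\rho)\big)\leq\frac{C\,D(w)}{k(4\rho)(2\rho)^N}.
$$
The last assertion is clear for $s=1$. For $0<s<1$ it follows from~\eqref{stiel} applied to $\E_0$, whose tail function is at most $Cr^{-2s}1_{\{r<\rho\}}\leq C'k(r)r^N$.
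\end{proof}

\subsection{Monotone profiles}
The next lemma replaces conservation of energy for $-u''=g(u)$. It is a form of the usual computation for stationary fronts (cf.~\cite{BFRW}) which allows for jumps.

\begin{lemma}\label{front}
Let $\mu$ be an even probability measure on $\R$ without atoms. Let $V:\R\to\R$ be nonincreasing, with finite limits $\beta=V(-\infty)>\alpha=V(+\infty)$. Let $p,f$ be nondecreasing Lipschitz functions on $[\alpha,\beta]$.
\begin{enumerate}
\item[(a)] If $p(V)\geq\mu*f(V)$ a.e.\ in $\{V<\beta\}$, then $\int_\alpha^\beta(f-p)\,df\leq0$.
\item[(b)] If $p(V)\leq\mu*f(V)$ a.e.\ in $(b,\infty)$, where $b\geq-\infty$ and $V(b+)=\beta$, then $\int_\alpha^\beta(f-p)\,df\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $t\in(\alpha,\beta)$ let $x(t)=\sup\{x:V(x)>t\}$. Outside a countable set, $f(V(x))=f(\alpha)+\int_\alpha^\beta1_{\{x<x(t')\}}df(t')$. Hence the function $F=\mu*f(V)$ is continuous and
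$$
F(x)=f(\alpha)+\int_\alpha^\beta\mu\big((x-x(t'),\infty)\big)\,df(t').
$$
Since $\mu((d,\infty))+\mu((-d,\infty))=1$ for every $d$, we obtain
$$
\int_\alpha^\beta F(x(t))\,df(t)=f(\alpha)\big(f(\beta)-f(\alpha)\big)+\tfrac12\big(f(\beta)-f(\alpha)\big)^2=\int_\alpha^\beta f\,df .
$$
In case (a), $p(t)\geq p(V(x))\geq F(x)$ for a.e.\ $x>x(t)$, so that $p(t)\geq F(x(t))$. In case (b), $p(t)\leq p(V(x))\leq F(x)$ for a.e.\ $x\in(b,x(t))$, so that $p(t)\leq F(x(t))$. Integration with respect to $df$ gives both assertions.
\end{proof}

\section{Tools from critical point theory}

\subsection{Preliminary notions and results}\label{prel}
By~\eqref{g1} there are $m,\delta>0$ with $g(t)\leq-mt$ on $[0,2\delta]$. By~\eqref{g2} we can fix $\zeta$ such that $G(\zeta)>0$ and $g(\zeta)>0$. In the setting of Theorem~\ref{line} we take $\zeta>\zeta_0$ with $g>0$ on $[\zeta_0,\zeta]$.

As in~\cite{BL}, if $g$ has a first zero $t_1$ in $(\zeta,\infty)$, we replace $g$ by $0$ on $[t_1,\infty)$. This preserves our hypotheses. A nonnegative solution $u$ of the new equation satisfies $\E((u-t_1)_+)\leq\E(u,(u-t_1)_+)=0$. Hence $u\leq t_1$, and $u$ solves the original equation. Extending $g$ as an odd function, we may thus assume that
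\begin{equation}\label{norm}
g\geq0\ \text{ on }[\zeta,\infty),\qquad g(t)=o(t^{q-1})\ \text{ as }t\to\infty,\qquad |g(t)|\leq C(|t|+|t|^{q-1}).
\end{equation}
The functional $I(u)=\frac12\E(u)-\int G(u)$ is then of class $C^1$ on $X$. We set
\begin{equation}\label{level}
\Gamma=\{\gamma\in C([0,1],X):\gamma(0)=0,\ I(\gamma(1))<0\},\qquad c=\inf_{\gamma\in\Gamma}\max_{[0,1]}I\circ\gamma .
\end{equation}
For $\eta>0$ let $\psi_\eta=\inf_{|\xi|\geq\eta}\psi(\xi)>0$. Splitting $\hat v$ at $|\xi|=\eta$ and estimating the low frequencies in $L^\infty$, we get
\begin{equation}\label{poinc}
\|v\|_{L^2(A)}\leq\psi_\eta^{-1/2}\E(v)^{1/2}+C(|A|\eta^N)^{1/2}\|v\|_2
\end{equation}
for all $v\in X$ and all measurable sets $A$, with $C=C(N)$. Taking $\eta$ small, we see that $\|v\|_2^2\leq C'\E(v)$, where $C'$ depends only on $\Lop$ and on an upper bound for $|\{v\neq0\}|$. The same applies to $\E_0$.

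\begin{lemma}\label{geom}
If \eqref{mp} holds, then $0<c<\infty$.
\end{lemma}
\begin{proof}
Take $v\in C_c^\infty(\R^N)$ with $\int G(v)>0$. As $R\to\infty$,
$$
R^{-N}I(v(\cdot/R))=\frac12\int\psi(\xi/R)|\hat v|^2-\int G(v)\longrightarrow-\int G(v),
$$
so $\Gamma\neq\emptyset$. It remains to show that $I(u)\geq c_1\|u\|^2$ near $0$, for some $c_1>0$. If $s>0$, this follows from $G(t)\leq-mt^2/2+C|t|^q$ and $q>2$.

Let $s=0$. By \eqref{mp} and \eqref{norm} there are $m'>0$ and $0<\kappa'<\kappa$ such that
$$
2G(t)\leq-m't^2+\kappa't^21_{\{|t|>2\delta\}} .
$$
Choose $\eta$ with $\psi_\eta>\kappa'$, and apply \eqref{poinc} to $A=\{|u|>2\delta\}$, for which $|A|\leq C\|u\|^2$. This gives $2I(u)\geq(1-\kappa'/\psi_\eta)\E(u)+m'\|u\|_2^2-O(\|u\|^3)$.
\end{proof}

\subsection{The non-symmetric minimax theorem}
We use the following special case of~\cite[Theorem 3.8]{Sq}; see also~\cite[Chapter 2]{Wi}.

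\begin{theorem}\label{quant}
Let $X$ be a Banach space and $I\in C^1(X)$, with $I(0)=0$. Let $\Gamma$ and $c$ be as in~\eqref{level}, with $0<c<\infty$. If $0<\eps<c/2$, $d>0$ and $\gamma\in\Gamma$ satisfies $\max I\circ\gamma\leq c+\eps$, then there is $u\in X$ such that
$$
|I(u)-c|\leq2\eps,\qquad\|I'(u)\|\leq3\eps/d,\qquad{\rm dist}\big(u,\gamma([0,1])\cap\{I\geq c-3\eps\}\big)\leq3d .
$$
\end{theorem}

\subsection{The symmetric minimax theorem}
In~\cite{VS,Sq} paths are brought close to $\Co$ by polarizations, because $u\mapsto u^*$ need not be continuous in the energy norm. Lemma~\ref{dil} requires paths which lie exactly in $\Co$. We obtain them from the convexity of $\E$.

\begin{lemma}\label{paths}
Assume \eqref{mp}. For every $\eps>0$ there is a polygonal path $\gamma\in\Gamma$ with values in $\Co$ such that $\max I\circ\gamma\leq c+\eps$.
\end{lemma}
\begin{proof}
Take $\gamma_0\in\Gamma$ with $\max I\circ\gamma_0\leq c+\eps/2$, and put $v_j=\gamma_0(j/n)^*$ for $j=0,\dots,n$. By~\eqref{rearr}, $I(v_j)\leq I(\gamma_0(j/n))$. Hence the polygonal path with vertices $v_0,\dots,v_n$ belongs to $\Gamma$, and it lies in $\Co$. The map $u\mapsto\int G(u)$ is Lipschitz on bounded subsets of $L^2\cap L^q$, and $\E$ is convex. Using \eqref{rearr} again, we find for $\tau\in[0,1]$
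$$
I\big((1-\tau)v_j+\tau v_{j+1}\big)\leq(1-\tau)I(v_j)+\tau I(v_{j+1})+C\big\|\gamma_0(\tfrac{j+1}n)-\gamma_0(\tfrac jn)\big\|,
$$
with $C$ independent of $n$. It suffices to take $n$ large.
\end{proof}

The main abstract result of the paper is the following.

\begin{theorem}\label{symm}
Assume \eqref{mp}. There are sequences $(u_n)\subset X$ and $(w_n)\subset\Co$ such that
$$
I(u_n)\to c,\qquad I'(u_n)\to0,\qquad\|u_n-w_n\|\to0,\qquad\sup_nD(w_n)<\infty .
$$
\end{theorem}
\begin{proof}
Let $\eps>0$ be small and let $\gamma$ be given by Lemma~\ref{paths}. Put $R=1+\eps$ and $\tilde\gamma(\tau)=\gamma(\tau)(\cdot/R)$. By Lemma~\ref{dil}, $\tilde\gamma$ is a polygonal path in $\Co$, and $w=\tilde\gamma(\tau)$ satisfies
\begin{equation}\label{key}
I(w)+\tfrac12c_N\eps D(w)\leq R^NI(\gamma(\tau))\leq(1+\eps)^N(c+\eps)\leq c+C_1\eps,
\end{equation}
where $C_1$ does not depend on $\eps$. In particular $\tilde\gamma\in\Gamma$. We apply Theorem~\ref{quant} to $\tilde\gamma$, with $C_1\eps$ in place of $\eps$ and $d=\sqrt\eps$. We obtain $u\in X$ and a point $w$ of $\tilde\gamma$ with
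$$
|I(u)-c|\leq2C_1\eps,\quad\|I'(u)\|\leq3C_1\sqrt\eps,\quad\|u-w\|\leq3\sqrt\eps,\quad I(w)\geq c-3C_1\eps .
$$
The last inequality and \eqref{key} give $D(w)\leq8C_1/c_N$. Now let $\eps\to0$.
\end{proof}

\section{Proof of the main results}

\subsection{Some preliminary lemmas}
We first dispose of the case without mountain pass geometry, by a construction in the spirit of~\cite{BFRW,BC}.

\begin{lemma}\label{pinned}
If \eqref{mp} fails for the function $g$ of Section~\ref{prel}, then \eqref{P} has a nontrivial solution in $\Co$.
\end{lemma}
\begin{proof}
Here $\kappa<\infty$ and $q=2$. The equation reads $h(u)=K*u$, with $h(t)=\kappa t-g(t)$. We have $h(t)\geq(\kappa+m)t$ on $[0,2\delta]$ and $h(t)\to\infty$ as $t\to\infty$. Since \eqref{mp} fails, $h(t_*)<0$ for some $t_*>2\delta$. For $0\leq y\leq y_0:=2\delta(\kappa+m)$ let
$$
\iota_-(y)=\min\{t\geq0:h(t)=y\},\qquad\iota_+(y)=\min\{t\geq t_*:h(t)=y\}.
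$$
Both functions are nondecreasing, and $\iota_-(y)\leq y/(\kappa+m)\leq2\delta$. Put $t_2=\iota_+(y_0)$, and choose $r>0$ with $t_2\int_{B_r}K\leq2\delta m$. Starting from $u_0=0$, define
$$
u_{j+1}=\iota_+(K*u_j)\ \text{ in }B_r,\qquad u_{j+1}=\iota_-(K*u_j)\ \text{ outside }B_r .
$$
By induction $u_j\leq t_21_{B_r}+2\delta$, so that $K*u_j\leq y_0$ and the iteration is well defined. Moreover each $u_j$ is radially nonincreasing, $u_j\leq u_{j+1}$, and
$$
\|u_{j+1}\|_1\leq t_2|B_r|+\frac{\kappa}{\kappa+m}\|u_j\|_1 .
$$
Hence $u_j$ increases to some $u\in L^1\cap L^\infty$ with $u\geq t_*$ in $B_r$. Passing to the limit in $h(u_{j+1})=K*u_j$ gives $h(u)=K*u$.
\end{proof}

Next we write \eqref{P} in the integral form $p(u)=\nu*f(u)$, where $\nu$ is a rotation invariant probability measure. If $\kappa<\infty$, we put
$$
\lambda=\kappa,\qquad\nu=\kappa^{-1}K\,dz,\qquad p(t)=t-g(t)/\lambda,\qquad f(t)=t .
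$$
If $\kappa=\infty$, we take $\lambda>0$ large and put
$$
\nu=\lambda\int_0^\infty e^{-\lambda\tau}\mu_\tau\,d\tau,\qquad p(t)=t,\qquad f(t)=t+g(t)/\lambda .
$$
Here $\mu_\tau$ is the infinitely divisible law with characteristic function $e^{-\tau\psi}$, which has unbounded support (cf.~\cite{Sa}). Thus $\nu$ has characteristic function $\lambda/(\lambda+\psi)$.

In both cases the characteristic function of $\nu$ vanishes at infinity. By Wiener's lemma, the one-dimensional marginal $\nu_1$ of $\nu$ has no atoms. Moreover $f-p=g/\lambda$ and, for $\varphi\in C_c^\infty(\R^N)$,
\begin{equation}\label{integral}
\int p(u)\varphi-\int f(u)\,(\nu*\varphi)=\lambda^{-1}I'(u)\chi,
\end{equation}
where $\chi=\varphi$ if $\kappa<\infty$, and $\chi=\nu*\varphi\in X$ if $\kappa=\infty$. With $\vartheta=0$ in the first case and $\vartheta=1$ in the second, we have for locally Lipschitz $g$
\begin{equation}\label{gdf}
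\int_\alpha^\beta g\,df=G(\beta)-G(\alpha)+\frac{\vartheta}{2\lambda}\big(g(\beta)^2-g(\alpha)^2\big).
\end{equation}

If $\kappa=\infty$, we choose $\lambda$ so large that $f\geq0$ on $[0,\infty)$, which is possible by~\eqref{norm}. In the setting of Theorem~\ref{line} we also require that $f$ be nondecreasing on $[0,\zeta]$, that $f\geq f(\zeta)$ on $[\zeta,\infty)$, and that $g^2<2\lambda G(\zeta)$ on $[0,\zeta]$.

\begin{lemma}\label{nofront}
In the setting of Theorem~\ref{line}, there is no nonincreasing function $V:\R\to[0,\zeta]$ with either of the following properties:
\begin{enumerate}
\item[(a)] $V=\zeta$ on $(-\infty,0)$, and $p(V)\geq\nu*f(V)$ a.e.\ in $(0,\infty)$;
\item[(b)] $V(+\infty)\leq\delta\leq V(-\infty)$, and $p(V)=\nu*f(V)$ a.e.\ in $\R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\alpha=V(+\infty)$ and $\beta=V(-\infty)$. Recall that $G<0$ on $(0,\zeta_0)$ and $g>0$ on $[\zeta_0,\zeta]$.

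In case (a), letting $x\to+\infty$ gives $p(\alpha)\geq f(\alpha)$, that is $g(\alpha)\leq0$. Hence $\alpha<\zeta_0$ and $G(\alpha)\leq0$. By~\eqref{gdf} and the choice of $\lambda$, we have $\int_\alpha^\zeta g\,df>0$. This contradicts Lemma~\ref{front}(a).

In case (b), letting $x\to\pm\infty$ gives $g(\alpha)=g(\beta)=0$. Hence $\alpha=0$ and $0<\beta<\zeta_0$, so that $\int_0^\beta g\,df=G(\beta)<0$. This contradicts Lemma~\ref{front}(b).
\end{proof}

\subsection{Proof of Theorems~\ref{main} and~\ref{line} concluded}
It suffices to find a nontrivial solution $u\in\Co$, because such a solution is positive. Indeed, suppose that $r=r_u(0)<\infty$. Take $0\leq\varphi\in C_c^\infty(\{|x|>r\})$ which is positive at some point within distance $\rho$ of $B_r$. Then
$$
0=\int g(u)\varphi=\E(u,\varphi)=-\iint u(x)\varphi(y)K(x-y)\,dx\,dy<0,
$$
which is impossible.

By Lemma~\ref{pinned} we may assume \eqref{mp}. Let $u_n,w_n$ be given by Theorem~\ref{symm}, so that $u_n-w_n\to0$ in $L^2\cap L^q$. We pass to subsequences without further mention.

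Suppose that $r_n=r_{w_n}(t)\to\infty$ for some level $t>0$. By~\eqref{osc}, the oscillation of the profile of $w_n$ on $[r_n-L,r_n+L]$ is $O(r_n^{-(N-1)/2})$ for each fixed $L$. If $N\geq2$, it follows that $w_n(\cdot+r_ne_1)$ converges locally uniformly to $U\equiv t$. If $N=1$, Helly's theorem gives pointwise and locally bounded convergence to a nonincreasing function $U$, with $U\geq t$ on $(-\infty,0)$ and $U\leq t$ on $(0,\infty)$. In both cases
$$
U_n:=u_n(\cdot+r_ne_1)\to U\qquad\text{a.e.\ and in $L^q_{\rm loc}$}.
$$
Since $I$ is translation invariant and $|p(\tau)|\leq C|\tau|$, identity~\eqref{integral} gives
\begin{equation}\label{limit}
\int p(U)\varphi=\lim_n\int f(U_n)\,(\nu*\varphi)\qquad\text{for all $\varphi\in C_c^\infty(\R^N)$}.
\end{equation}
Note that $\nu*\varphi\in L^1\cap L^\infty$. We divide the rest of the proof into five steps.

\vskip3pt\noindent
{\bf Step I.} {\em The radii $r_{w_n}(\zeta)$ are bounded.}
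Otherwise we take $t=\zeta$ above. The negative part of $f(U_n)$ is at most $C((U_n)_-+(U_n)_-^{q-1})$, and $(U_n)_-\to0$ in $L^2\cap L^q$. Applying Fatou's lemma in~\eqref{limit} with $\varphi\geq0$, we get $p(U)\geq\nu*f(U)$ a.e. If $N\geq2$, this says that $g(\zeta)\leq0$, which is false. If $N=1$, the function $V=\min\{U,\zeta\}$ satisfies $f(V)\leq f(U)$ and contradicts Lemma~\ref{nofront}(a). So there is $R_0$ such that $w_n\leq\zeta$ outside $B_{R_0}$.

\vskip3pt\noindent
{\bf Step II.} {\em The sequence $(w_n)$ is bounded in $L^q(B_{R_0})$.}
If $s>0$, then $\E_0((w_n-\zeta)_+)\leq\E_0(w_n)\leq C$ by Lemma~\ref{control}. The functions $(w_n-\zeta)_+$ vanish outside $B_{R_0}$. By~\eqref{poinc} they are bounded in $H^s$, hence in $L^q$.

If $s=0$, let $z_n=(u_n-\zeta-1)_+$. The set $\{z_n>0\}$ is contained in $B_{R_0}\cup\{|u_n-w_n|>1\}$, so its measure is bounded. By \eqref{poinc} and \eqref{norm}, for every $\eps>0$,
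$$
C^{-1}\|z_n\|^2\leq\E(z_n)\leq\E(u_n,z_n)=\int g(u_n)z_n+o(1)\|z_n\|\leq\eps\|z_n\|^2+C_\eps\|z_n\| .
$$
Thus $(z_n)$ is bounded in $L^2$. The claim follows from $w_n\leq z_n+\zeta+1+|u_n-w_n|$.

\vskip3pt\noindent
{\bf Step III.} {\em The radii $r_{w_n}(\delta)$ are bounded.}
Otherwise we take $t=\delta$ above. By Step I, $0\leq U\leq\zeta$. We also have
$$
|f(u_n)|\leq C\big(1+|u_n-w_n|^{q-1}+w_n^{q-1}1_{B_{R_0}}\big),
$$
so that $f(U_n)$ is bounded in $L^\infty+L^{q/(q-1)}$ by Step II. Hence the contribution of $\{|x|>L\}$ to the right-hand side of~\eqref{limit} tends to zero as $L\to\infty$, uniformly in $n$. Since $f(U_n)\to f(U)$ in $L^1_{\rm loc}$, we get $p(U)=\nu*f(U)$ a.e. If $N\geq2$, this says that $g(\delta)=0$, which is false. If $N=1$, it contradicts Lemma~\ref{nofront}(b). So there is $R_1\geq R_0$ such that $w_n\leq\delta$ outside $B_{R_1}$.

\vskip3pt\noindent
{\bf Step IV.} {\em The sequence $(u_n)$ is bounded in $X$.}
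Let $A_n=\{|u_n|>2\delta\}$. On $A_n\setminus B_{R_1}$ we have $|u_n|\leq2|u_n-w_n|$. Therefore
\begin{equation}\label{An}
|A_n\setminus B_{R_1}|\to0,\qquad\int_{A_n}\big(u_n^2+|u_n|^q\big)\leq C .
\end{equation}
Let $H_+(\tau)$ and $H_-(\tau)$ be the positive and negative parts of $\tau g(\tau)$. For $|\tau|\leq2\delta$ we have $H_+(\tau)=0$ and $H_-(\tau)\geq m\tau^2$, while $H_+(\tau)=o(|\tau|^q)$ at infinity. Testing $I'(u_n)$ with $u_n$ gives
\begin{equation}\label{test}
\E(u_n)+\int H_-(u_n)=\int H_+(u_n)+o(1)\|u_n\| .
\end{equation}
Together with \eqref{An}, this yields $\|u_n\|^2\leq C+o(1)\|u_n\|$.

\vskip3pt\noindent
{\bf Step V.} {\em The sequence $(u_n)$ converges in $X$.}
By Step IV and Helly's theorem, $w_n$ converges a.e.\ and weakly in $X$ to some $u\in\Co$. The same is then true of $u_n$. Almost everywhere convergence and the bounds \eqref{norm} imply that $\int g(u_n)\varphi\to\int g(u)\varphi$ for all $\varphi\in X$. Hence $I'(u)=0$.

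By \eqref{An} and Vitali's theorem, $\int H_+(u_n)\to\int H_+(u)$. Thus \eqref{test} and $I'(u)u=0$ give
$$
\E(u_n)+\int H_-(u_n)\longrightarrow\E(u)+\int H_-(u).
$$
Both terms on the left are lower semicontinuous along the sequence, so each of them converges. It follows that $\E(u_n-u)\to0$ and that $H_-(u_n)\to H_-(u)$ in $L^1$.

Outside $A_n$ we have $|u_n-u|^2\leq2H_-(u_n)/m+2u^2$. By the generalized dominated convergence theorem, $\|u_n-u\|_{L^2(\R^N\setminus A_n)}\to0$. On the other hand, \eqref{poinc} gives $\limsup_n\|u_n-u\|_{L^2(A_n)}\leq C\eta^{N/2}$ for every $\eta>0$. Hence $u_n\to u$ in $X$, and $I(u)=c>0$. In particular $u\neq0$. \qed

\subsection{Proof of Proposition~\ref{nec}}
If $\kappa=\infty$, take $\lambda$ so large that $f$ is strictly increasing on $[0,\beta]$. The identity $p(u)=\nu*f(u)$ holds on almost every sphere centered at the origin, since both sides are radial. Put $V(\tau)=u(\tau)$ for $\tau>0$ and $V(\tau)=\beta$ for $\tau\leq0$. Then $u(y)\leq V(y_1)$ for all $y\in\R^N$, and so $p(V)\leq\nu_1*f(V)$ a.e.\ in $(0,\infty)$. Lemma~\ref{front}(b) and \eqref{gdf} give
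$$
G(\beta)+\frac{\vartheta}{2\lambda}g(\beta)^2\geq0 .
$$
When $\vartheta=1$ we may let $\lambda\to\infty$. Hence $G(\beta)\geq0$.

It remains to show that $p(\beta)<f(\beta)$. If $\kappa=\infty$, then $\nu$ has unbounded support and $u$ vanishes at infinity. Hence $\sup_{B_1}\nu*f(u)<f(\beta)$, and the claim follows by letting $x\to0$. If $\kappa<\infty$, let $r_0\geq0$ be the radius of the ball $\{u=\beta\}$. The function $\nu*u$ is continuous, and $K>0$ near the origin. Hence $p(\beta)=(\nu*u)(r_0e_1)<\beta=f(\beta)$. \qed

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary~\ref{bist}]
Extend $g$ by zero on $[1,\infty)$ and take $a=s=0$, so that $\kappa=1$. If $\int_0^1g>0$, then $\zeta_0\in(\theta,1)$. Theorem~\ref{main}, or Theorem~\ref{line} if $N=1$, gives a solution, and it is bounded by $t_1=1$. Conversely, if $g'\leq1$ and a solution exists, Proposition~\ref{nec} gives $\beta\in(\theta,1)$ and $G(1)>G(\beta)\geq0$.
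\end{proof}

\begin{proof}[Proof of Corollary~\ref{fpu}]
Let $K(x)=(1-|x|)_+$. Since $K''$ is the discrete Laplacian of the Dirac mass, it suffices to solve $\sigma^2r=K*\Phi'(r)$. The function $\Phi'$ maps $[0,\ell)$ onto $[0,\infty)$. In the unknown $w=\Phi'(r)$ the equation is $h(w)=K*w$, where $h=\sigma^2(\Phi')^{-1}$. This is \eqref{conv} with $g(t)=t-h(t)$, and $g'(0)=1-\sigma^2/\Phi''(0)<0$. For $t=\Phi'(r)$ we compute
$$
G(t)=\tfrac12g(t)^2+\sigma^2\big(\Phi(r)-\tfrac12\sigma^2r^2\big).
$$
By the choice of $\sigma$, $G$ is positive somewhere. At a positive zero of $g$ we have $\sigma^2r=\Phi'(r)$, and so $G=\sigma^2(\Phi(r)-\frac12r\Phi'(r))<0$ there. It follows that $g>0$ on $[\zeta_0,\infty)$. We fix $\zeta>\zeta_0$.

For $L>\zeta$ let $g_L=g$ on $[0,L]$ and $g_L(t)=(g(L)+L-t)_+$ for $t>L$. The function $h_L(t)=t-g_L(t)$ is strictly increasing, and $h_L(t)\leq\max\{t,\zeta\}$. Theorem~\ref{line} gives a positive solution $w_L\in\Co$ of $h_L(w_L)=K*w_L$, which is continuous. We show that $w_L\leq L$ for $L$ large. Below, constants do not depend on $L$.

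The radii $R_L=r_{w_L}(\zeta)$ are bounded as $L\to\infty$, say by $R$. Otherwise, by Helly's theorem, a sequence of the functions $\min\{w_L(R_L+\cdot),\zeta\}$ would converge to a function excluded by Lemma~\ref{nofront}(a). For $x\geq1/2$ we have
$$
\max\{w_L(x),\zeta\}\geq K*w_L(x)\geq\frac12\int_{x-1/2}^{x+1/2}w_L\geq\frac18\,w_L\big(x-\tfrac14\big).
$$
Iterating this from $x\geq R$ down to $x=1/2$, we get $\int_0^1w_L\leq C$. Hence $\int_0^Rw_L\leq C$, and $r_L=\sigma^{-2}K*w_L$ satisfies $|r_L'|\leq C$.

Suppose that $w_L(0)>L$. Then $w_L$ decreases from $L$ to $\zeta$ on an interval $J\subset[0,R]$, on which $w_L=\Phi'(r_L)$. Therefore
$$
\Phi\big((\Phi')^{-1}(L)\big)-\Phi\big((\Phi')^{-1}(\zeta)\big)=\int_Jw_L\,|r_L'|\leq C .
$$
This is impossible for $L$ large, since $\Phi(r)\to\infty$ as $r\to\ell$. For such $L$, the function $r_L$ is the desired solution.
\end{proof}

\end{document}
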